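\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\eps}{\varepsilon_n}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf Root-$n$ and efficient nonparametric estimation of the marginal survival function from case-control family data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a case-control family study, ages at onset are recorded for the relatives of probands who were sampled according to their own disease status. The existing fully nonparametric theory for the marginal survival function gives a pointwise rate slower than $n^{3/8}$, and it requires dependence between proband and relative at every age. We observe that the marginal distribution is the stationary distribution of a Markov chain whose transitions can be estimated from the data. The resulting estimator converges at the rate $n^{1/2}$ to a Gaussian process over the whole follow-up period of the relatives. It needs no lower bound on the dependence, and H\"older smoothness of any order above $1/2$ suffices. Under further regularity conditions, a corrected version attains the semiparametric efficiency bound, for any number of censored relatives per family. We also show that the rate $n^{1/2}$ is impossible without a common marginal distribution, or beyond the follow-up of the relatives.
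\end{abstract}

\section{Introduction}

A case-control family study samples affected individuals (case probands) and unaffected individuals of similar ages (control probands), and collects the disease histories of their relatives. One purpose is to estimate the survival function $S$ of the age at onset in the population. Onset times within a family are dependent and affected probands are oversampled, so the relatives are not a representative sample. Semiparametric methods correct for this through a copula or frailty model \citep{SC,GZH}. Our concern is with methods that leave the dependence unspecified.

\citet{GBH} proposed the first such estimator. \citet{ZG18,ZG19} introduced one based on local linear smoothing and supplied an asymptotic theory, which is the strongest that we know of for this problem. Our comparisons refer to the 2018 version. Its Theorem 1 gives asymptotic normality of the estimated cumulative hazard at a fixed age within the probands' age range. The rate is $(nh)^{1/2}$ with $h\asymp n^{-\nu}$ and $\nu>1/4$, and is therefore slower than $n^{3/8}$. The theorem assumes three derivatives of a conditional hazard with respect to the proband's age. The estimator also divides by a measure of dependence, which must not vanish at any age.

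That work assumes a common marginal distribution for probands and relatives, but its estimating formula does not use this assumption. We show that using it makes the problem regular. Theorem 1 gives an estimator with rate $n^{1/2}$, a Gaussian process limit and valid confidence bands, under much weaker smoothness and with independence allowed. Theorem 2 gives an estimator that is asymptotically efficient. Theorem 3 shows that the common marginal is what makes the parametric rate possible.

Several ingredients have precedents. For a binary outcome, \citet{Jav} recover the prevalence from the relatives of cases and controls, and our stationarity equation is an age-specific counterpart of their idea. The perturbation of a stationary distribution goes back to \citet{Sch}. Reaching efficiency through a growing list of restrictions follows \citet{Cha}; see also \citet{CS}. We recover a multivariate survival law from a Volterra equation, in the spirit of \citet{GLW}. Lemma 2 adapts a method of replacing observations one at a time that is used by \citet{JT} and \citet{CST}.

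\section{Preliminaries}

There are $n_1$ independent and identically distributed matched sets, each with one case family and $a$ control families. Put $n_0=an_1$, $n=n_0+n_1$ and $\pi_q=n_q/n$. The proband of family $i$ has status $Q_i$, equal to 1 for a case and 0 for a control, and observed age $X_i\in[0,\tau_0)$. The age has a continuous distribution $G_q$ when $Q_i=q$. Ages within a set may be dependent in any way, which covers exact and frequency matching. We treat their law as part of the design.

Relatives are followed to an age of at most $\tau$. Except in Theorem 3 we assume $\tau_0\le\tau$; in the prostate cancer data of \citet{ZG18}, for example, the oldest case proband is 64 and the oldest affected relative is 93. All onset and censoring times are replaced by their minimum with $\tau$. Each family has $J$ relatives, an absent relative being censored at 0. The relatives have onset times $\bT=(T_1,\dots,T_J)$ and censoring times $\bC$. We observe the record
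\[
R=o(\bT,\bC)=(\bX,\boldsymbol\delta),\qquad \bX_j=\min(T_j,\bC_j),\quad \delta_j=I(T_j\le \bC_j).
\]

Let $\Pi$ be the population law of $(T_P,\bT)$, where $T_P$ is the proband's onset time. As in \citet{ZG18}, all $J+1$ onset times have the same law $F$, and the law of $(T_P,T_j)$ does not depend on $j$. The measure $F$ has a density on $[0,\tau)$ and an atom at $\tau$, and $S(t)=F([t,\tau])$. Write $\mu_1(\cdot|x)$ for the law of $\bT$ given $T_P=x$, and $\mu_0(\cdot|x)$ for its law given $T_P>x$. Each coordinate of $\mu_q(\cdot|x)$ has a law $F_q(\cdot|x)$, with survival function $S_q(v|x)$ and with hazard $\lambda_q(v|x)$ on $[0,\tau)$.

Given all the probands' ages, the records are independent. When $(Q_i,X_i)=(q,x)$, the vectors $\bT$ and $\bC$ are independent with laws $\mu_q(\cdot|x)$ and $\gamma_q(\cdot|x)$, and we denote the law of $R_i$ by $P_{q,x}$. Thus censoring may depend on the proband's age and status. We write $Pg=\int g\,dP$, use $\Delta_z$ for the unit mass at $z$, and use $\|\nu\|$ for the total variation norm of a measure.

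Splitting according to whether $T_P$ exceeds $t$ gives
\begin{equation}\label{id}
S(t)F_0(\cdot|t)+\int_0^tF_1(\cdot|x)\,F(dx)=F,\qquad 0\le t<\tau_0 .
\end{equation}
In the same way,
\begin{equation}\label{idJ}
S(t)\mu_0(\cdot|t)+\int_0^t\mu_1(\cdot|x)\,F(dx)\quad\text{does not depend on }t.
\end{equation}
The formula of \citet{ZG18} amounts to differentiating (\ref{id}) in $t$, which discards the right side. We instead average (\ref{id}) over $t\sim G_0$. This gives $F=FK$, where $K$ is the Markov kernel
\begin{equation}\label{K}
K(\cdot|x)=\int_{t<x}F_0(\cdot|t)\,G_0(dt)+G_0([x,\tau_0))\,F_1(\cdot|x),\qquad 0\le x\le\tau .
\end{equation}
From state $x$ the chain draws a control proband. If that proband is younger than $x$, it moves to the onset age of one of the control's relatives. Otherwise it moves to the onset age of a relative of a case with onset at $x$. As long as relatives have a chance, bounded away from zero, of remaining unaffected until $\tau$, the chain has a unique stationary distribution. No dependence within families is needed for this.

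\section{Estimation Procedure}

Choose cut points $0=x_0<\dots<x_k=\tau_0$. Put $I_b=[x_{b-1},x_b)$ for $b\le k$ and $I_{k+1}=[\tau_0,\tau]$. Stratum $(q,b)$ consists of the $n_{qb}$ families with $Q_i=q$ and $X_i\in I_b$. Let $\widehat w_{qb}=n_{qb}/n_q$, and let $\widehat P_{qb}$ be the empirical law of the records in the stratum.

For a record, put $N(v)=\sum_j\delta_jI(\bX_j\le v,\ \bX_j<\tau)$ and $Y(v)=\sum_jI(\bX_j\ge v)$. For a law $P$ of records define
\[
\Lambda^P(dv)=\frac{PN(dv)}{PY(v)},\qquad F^P([0,u])=1-\exp\{-\Lambda^P([0,u])\}\quad(u<\tau),
\]
with $0/0=0$ and the remaining mass of $F^P$ placed at $\tau$. Then $\widehat F_{qb}=F^{\widehat P_{qb}}$ is the usual estimator based on the pooled Nelson--Aalen hazard of the stratum. With $e_{lb}=I(l<b)+\frac12I(l=b)$, we estimate $K(\cdot|x)$ for $x\in I_b$ by
\[
\widehat K_b=\sum_{l=1}^k\widehat w_{0l}\{e_{lb}\widehat F_{0l}+(1-e_{lb})\widehat F_{1b}\},\qquad b=1,\dots,k+1 .
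\]
The second term is absent when $b=k+1$. Let $\widehat p$ be the stationary vector of the stochastic matrix with entries $\widehat K_b(I_{b'})$. It is unique because the last column is positive. Our first estimator is
\[
\widehat F=\sum_{b=1}^{k+1}\widehat p_b\widehat K_b,\qquad \widehat S(t)=\widehat F([t,\tau]).
\]

This estimator uses only one average of the restrictions in the model. To use all of them, we first recover the joint laws of $\bT$ and $\bC$. Let $\btau=(\tau,\dots,\tau)$, order vectors coordinatewise, and let $\bt<\bu$ mean that $\bt\le\bu$ and $\bt\ne\bu$. Let $\mathcal C$ be the set of records in which every $j$ has $\delta_j=0$ or $\bX_j=\tau$. Define
\begin{align*}
\Gamma^P(d\bu)&=I(\bu\neq\btau)\frac{P(\bX\in d\bu,\boldsymbol\delta=\mathbf 1)}{P(\bX\ge\bu)},&
\Psi^P(\bt)&=1+\sum_{m\ge1}(\Gamma^P)^{\otimes m}\{\bt<\bu_1<\dots<\bu_m\},\\
\mu^P&=\frac{\Delta_{\btau}+\Psi^P\,\Gamma^P}{1+\int\Psi^Pd\Gamma^P},&
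\gamma^P(d\bv)&=\frac{P(\bX\in d\bv,\ R\in\mathcal C)}{\mu^P\{\bt:\bt\ge\bv\}} .
\end{align*}
For a real functional $\Phi$ of $P$, put
\[
\widehat U_l(\Phi)=\sum_{b=1}^{k+1}\widehat p_b\{e_{lb}\Phi(\widehat P_{0l})+(1-e_{lb})\Phi(\widehat P_{1b})\}.
\]
Let $\psi$ be the indicator of an interval $[0,x^*]$, and put $\psi_b=\psi(x_{b-1})$ and $\chi_b=\psi_b-\sum_l\widehat w_{0l}\psi_l$. Three kinds of statistics estimate zero:
\begin{itemize}
\item[(a)] $\sum_b\widehat w_{qb}\psi_b\Phi(\widehat P_{qb})$ with $\Phi(P)=P(A)-(\mu^P\otimes\gamma^P)(o^{-1}A)$;
\item[(b)] $\sum_b\widehat w_{qb}\psi_b\Phi(\widehat P_{qb})$ with $\Phi(P)=\mu^P\{\bt:t_j\le u\}-F^P([0,u])$;
\item[(c)] $\sum_l\widehat w_{0l}\chi_l\widehat U_l(\Phi)$ with $\Phi(P)=\mu^P(A')$.
\end{itemize}
They express independent censoring, the equality of the pairwise laws, and (\ref{idJ}), respectively. Let $q$ and $j$ take all their values, and let $x^*$ and $u<\tau$ be rational. Let $A$ and $A'$ run through countable $\pi$-systems that contain the whole space and generate the Borel sets of records and of $[0,\tau]^J$. List the statistics in a fixed order as $\widehat Z_1,\widehat Z_2,\dots$, and let $\widehat Z$ be the vector of the first $d=\lceil\log n\rceil$. We set $\widehat Z=0$ if some stratum has no record with $\bX=\btau$.

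A \emph{half-sample} retains each matched set independently with probability $1/2$. Draw $B$ of them, where $B$ grows as a fixed positive power of $n$. Recompute the statistics on each, with the same cut points, to obtain $\widehat S^{(m)}$ and $\widehat Z^{(m)}$. Put
\[
\widehat\Sigma=\frac nB\sum_{m=1}^B(\widehat Z^{(m)}-\widehat Z)(\widehat Z^{(m)}-\widehat Z)^\top,\qquad
\widehat\sigma(t)=\frac nB\sum_{m=1}^B(\widehat Z^{(m)}-\widehat Z)\{\widehat S^{(m)}(t)-\widehat S(t)\}.
\]
Our second estimator is
\[
\widetilde S(t)=\widehat S(t)-\widehat\beta(t)^\top\widehat Z,\qquad \widehat\beta(t)=(\widehat\Sigma+d^{-1}I)^{-1}\widehat\sigma(t).
\]

\section{Asymptotic Theory}

Fix $\alpha\in(1/2,1]$, and let $\rho(x,x')=|G_1(x)-G_1(x')|^\alpha$ and $y_q(x,v)=P_{q,x}Y(v)$. The following conditions are to hold for $q=0,1$ and $x,x'\in[0,\tau_0)$, with positive constants $c$ and $C$.
\begin{enumerate}
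\item The densities $r=dF/dG_1$ and $r_0=dG_0/dG_1$ exist on $[0,\tau_0)$, $r_0\ge c$, and $|r(x)-r(x')|+|r_0(x)-r_0(x')|\le C\rho(x,x')$.
\item $y_q(x,\tau)\ge c$.
\item $\sup_v|y_q(x,v)-y_q(x',v)|+\int_0^\tau|\lambda_q(v|x)-\lambda_q(v|x')|\,dv\le C\rho(x,x')$.
\item The cut points are nonrandom, $c/k\le G_1(I_b)\le C/k$ for $b\le k$, and $n^{\nu_1}\le k\le n^{\nu_2}$ with $1/(4\alpha)<\nu_1\le\nu_2<1/2$.
\end{enumerate}
Conditions 3--6 of \citet{ZG18}, imposed on both case and control families, imply our Assumptions 1--3 with $\alpha=1$. (The density of $F$ is then Lipschitz by their formula for the hazard.) Unlike theirs, our conditions allow the density of the ages to vanish, as it does at 0 under a Weibull model. For efficiency we also use the following.
\begin{enumerate}\setcounter{enumi}{4}
\item $P_{q,x}(\bX=\btau)\ge c$ and $\|P_{q,x}-P_{q,x'}\|\le C\rho(x,x')$.
\item $r\ge c$, and $\Pi$ has a density between $c$ and $C$ with respect to $F^{\otimes(J+1)}$.
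\end{enumerate}

For functions of $(q,x,R)$, write
\[
\Pn g=\frac1n\sum_{i=1}^ng(Q_i,X_i,R_i),\qquad \langle g,g'\rangle=\sum_q\pi_q\int P_{q,x}(gg')\,G_q(dx),
\]
and let $\|g\|_2$ be the corresponding norm. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-m})$ for every $m$. We write $W_n=O^*(a_n)$ if, for each $\epsilon>0$, $|W_n|\le n^\epsilon a_n$ w.o.p. Put
\[
\eps=(k/n)^{1/2}+k^{-\alpha}.
\]
By Assumption 4, $n^{1/2}\eps^2$ tends to zero as a power of $n$.

Assumption 2 gives $S_q(\tau|x)\ge c_0=c/J$. Hence $K^\circ=K-c_0\Delta_\tau$ is a positive kernel of mass $1-c_0$. For bounded $h$ put $\eta_h=\sum_{m\ge0}(K^\circ)^mh$ and
\begin{equation}\label{D}
D_h(q,x,R)=\frac{\omega_q(x)}{\pi_q}\int_{[0,\tau)}\Big\{\eta_h(v)S_q(v|x)-\int_{(v,\tau]}\eta_h\,dF_q(\cdot|x)\Big\}
\frac{dN(v)-Y(v)\lambda_q(v|x)\,dv}{y_q(x,v)},
\end{equation}
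where $\omega_0(x)=S(x)$ and $\omega_1(x)=r(x)G_0([x,\tau_0))$. We write $D_t$ for $D_h$ when $h$ is the indicator of $[t,\tau]$.

\begin{theorem}
Under Assumptions 1--4,
\[
\sup_{0\le t\le\tau}|\widehat S(t)-S(t)-\Pn D_t|=O^*(\eps^2),
\]
and $n^{1/2}(\widehat S-S)$ converges weakly in $\ell^\infty[0,\tau]$ to a mean-zero Gaussian process with covariance $\langle D_t,D_{t'}\rangle$. Conditionally on the data, $n^{1/2}(\widehat S^{(1)}-\widehat S)$ converges weakly in probability to the same process.
\end{theorem}

Since $S(\tau)>0$, the delta method gives the same conclusions for the cumulative hazard estimator $-\log\widehat S$, with influence function $-D_t/S(t)$.

Efficiency is understood in the model of Section 2, in which $\Pi$ is restricted only by its equal marginal and pairwise laws. We use the submodels $\Pi_\theta=(1+\theta g)\Pi$ and $\gamma_{q,\theta}=(1+\theta g')\gamma_q$ that lie in this model, with $g$ and $g'$ bounded and the law of the ages fixed. Let $\cT$ be the closure of the linear space of their scores. An estimator is regular if its centered limit law is the same under $\theta=n^{-1/2}$ for all these submodels.

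\begin{theorem}
Under Assumptions 1--6, the efficient influence function for $S(t)$ is the projection $D_t^*$ of $D_t$ on $\cT$. The estimator $\widetilde S$ is regular, and $n^{1/2}(\widetilde S-S)$ converges weakly in $\ell^\infty[0,\tau]$ to a mean-zero Gaussian process $\mathbb G^*$ with covariance $\langle D^*_t,D^*_{t'}\rangle$. The tight limit of any regular estimator is distributed as $\mathbb G^*$ plus an independent process. The efficiency bound is unchanged if the censoring laws are known.
\end{theorem}

The estimator of \citet{ZG18} remains consistent for the probands' survival function when the two marginals differ, and ours does not. The next result shows that no estimator can offer both this robustness and the parametric rate. It also shows that the interval $[0,\tau]$ in Theorem 1 cannot be enlarged.

\begin{theorem}
Let $0<t_0<\tau_0$ and let $m\ge2$ be an integer. Suppose either that probands and relatives may have different marginal distributions, or that $t_0>\tau$. Then there are a model and a sequence of alternatives such that no estimator of the probands' $S(t_0)$ has error $o_p(n^{-m/(2m+1)})$ under both. In all these models $F_0(\cdot|t)\ne F_1(\cdot|t)$ for every $t<\tau_0$, and $S(t)$ and $\lambda_q(u|t)$ have $m$ uniformly bounded derivatives in $t$.
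\end{theorem}

The three theorems are proved in the appendix.

\section{Practical Implementation Details}

Computing $\widehat S$ takes $2k$ Nelson--Aalen estimators and one linear system of size $k+1$, and the result is always a survival function. The limit law does not depend on $k$. When $\alpha=1$, the choice $k\asymp n^{1/3}$ makes the remainder in Theorem 1 equal to $O^*(n^{-2/3})$.

Cells of equal length satisfy Assumption 4 if the density of $G_1$ is bounded above and away from zero. In general one can set aside $\lceil n^{3/4}\rceil$ matched sets and use the quantiles of their case ages as cut points. Each cell then contains at least a multiple of $n^{1/4}$ of those ages, so Assumption 4 holds with probability tending to one. Our bounds depend on the partition only through the constants in that assumption.

A simultaneous confidence band is obtained from the quantiles of $\sup_t|\widehat S^{(m)}(t)-\widehat S(t)|$. The asymptotic variance of $n^{1/2}\widetilde S(t)$ is estimated consistently by
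\begin{equation}\label{resid}
\frac nB\sum_{m=1}^B\big\{\widehat S^{(m)}(t)-\widehat S(t)-\widehat\beta(t)^\top(\widehat Z^{(m)}-\widehat Z)\big\}^2 .
\end{equation}
Our results are asymptotic, and we have not studied finite-sample behavior. In particular, $\widetilde S$ relies on families with complete follow-up in every stratum, so its gain over $\widehat S$ may require large samples.

\section{Examples}

Suppose first that all onset times are independent, a case in which the formula of \citet{ZG18} is undefined. Take $a=1$, no censoring before $\tau$, and $G_0=G_1=F(\cdot\,|\,T_P<\tau_0)$. Put $\vartheta=1-S(\tau_0)$. Then $K(\cdot|x)=F$ and $r=\vartheta$, and (\ref{D}) gives
\[
\|D_t\|_2^2=\frac{2S(t)\{1-S(t)\}}{J}\Big(1-\vartheta+\frac{2\vartheta^2}{3}\Big).
\]
For a rare disease this is close to the variance obtained from a random sample of the same size as the set of control relatives.

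Next consider a shared frailty model with conditional cumulative hazard $WA(t)$. Suppose that $A(\tau)<\infty$ and that $W>0$ has finite moments of all orders, as a gamma frailty does. The density of $\Pi$ with respect to $F^{\otimes(J+1)}$ is then bounded above and away from zero. Moreover $\mu_q(\cdot|x)$ is Lipschitz in total variation as a function of $A(x)$, and hence of $F([0,x])$. Suppose also that censoring does not depend on the proband and that $\bC=\btau$ has positive probability. Then Assumptions 2, 3, 5 and 6 follow from Assumption 1 and $r\ge c$. The positive stable frailty is not covered, because $S_1(\tau|x)\to0$ as $x\to0$.

\appendix
\section*{Appendix: Asymptotic Theory}

Bounds of the forms $O$ and $O^*$ are uniform in nonrandom indices such as $q$, $b$ and test functions bounded by 1. An $O^*$ bound therefore also holds for the maximum over polynomially many indices. Put $p_b=F(I_b)$ and $w_{qb}=G_q(I_b)$. For $b\le k$ we have $p_b=O(1/k)$ and $w_{qb}\asymp1/k$. Bernstein's inequality, applied to the matched sets, gives
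\begin{equation}\label{counts}
\widehat w_{qb}=w_{qb}\{1+O^*(\eps)\},\qquad n_{qb}\asymp n/k\quad\text{w.o.p.}
\end{equation}

\subsection*{A. \it Preliminaries}

We use two settings for signed measures $\nu$ on the space of records:
\[
\text{(I)}\ \ \|\nu\|_*=\|\nu N\|+\sup_v|\nu Y(v)|,\ \ e=Y(\tau);\qquad
\text{(II)}\ \ \|\nu\|_*=\|\nu\|,\ \ e=I(\bX=\btau).
\]
Setting (I) goes with Assumptions 1--4 and setting (II) with Assumptions 1--6. In each, $\|\nu\|_*=O(\|\nu\|)$, $P_{q,x}e\ge c$ and $\|P_{q,x}-P_{q,x'}\|_*=O(\rho(x,x'))$. In (I) the last bound uses $P_{q,x}N(dv)=y_q(x,v)\lambda_q(v|x)\,dv$.

Let $\cM$ be the convex set of laws with $Pe\ge c/2$. Call a bounded functional $\Phi$ on $\cM$ \emph{smooth} if it has three continuous derivatives along line segments, and if for $j\le3$ the $j$th derivative $\Phi^{(j)}(P)[\nu_1,\dots,\nu_j]$ is the integral of a measurable kernel against $\nu_1\otimes\dots\otimes\nu_j$ and is $O(\prod_i\|\nu_i\|_*)$.

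\begin{lemma}
The functionals $F^Ph$, $|h|\le1$, are uniformly smooth in both settings, and $F^{P_{q,x}}=F_q(\cdot|x)$. In setting (II) the functionals in (a)--(c) are uniformly smooth, $\mu^{P_{q,x}}=\mu_q(\cdot|x)$ and $\gamma^{P_{q,x}}=\gamma_q(\cdot|x)$.
\end{lemma}

\begin{proof}
On $\cM$ the denominators of $\Lambda^P$ and $\Gamma^P$ are at least $c/2$. These measures and their first three derivatives are therefore bounded in total variation, the derivatives by $O(\prod_i\|\nu_i\|_*)$. Expanding the exponential gives
\[
F^Ph=h(\tau)+\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\int\{h(\max_iv_i)-h(\tau)\}\,(\Lambda^P)^{\otimes m}(dv).
\]
The $m$th term of $\Psi^P$ is at most $\|\Gamma^P\|^m/m!$, because the permutations of a strict chain define disjoint sets. Differentiating the $m$th term of either series up to three times produces $O(m^3)$ integrals, each with at most three integrators changed. For $m\ge3$ each is at most $C_1^m/(m-3)!$ times $\prod_i\|\nu_i\|_*$, for a constant $C_1$. So both series can be differentiated term by term, and Fubini's theorem supplies the kernels. We have $\Psi^P\ge1$ and $\mu^P\{\btau\}\ge e^{-2/c}$, so the remaining denominators are bounded away from zero. This proves smoothness.

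The identity for $F^P$ is immediate. For the others, drop $q$ and $x$, and write $\bar\mu(\bt)=\mu\{\bu\ge\bt\}$ and $\bar\gamma(\bt)=\gamma\{\bu\ge\bt\}$. The coordinates of $\bT$ have no atoms below $\tau$, so
\begin{equation}\label{obs}
P(\bX\ge\bt)=\bar\mu(\bt)\bar\gamma(\bt),\quad
P(\bX\in d\bt,\boldsymbol\delta=\mathbf1)=\bar\gamma(\bt)\mu(d\bt),\quad
P(\bX\in d\bv,\mathcal C)=\bar\mu(\bv)\gamma(d\bv).
\end{equation}
Thus $\Gamma^P=\mu/\bar\mu$ away from $\btau$, which is the only atom of $\mu$. The bounded function $\Psi=\bar\mu/\mu\{\btau\}$ therefore solves $\Psi(\bt)=1+\int_{\bu>\bt}\Psi\,d\Gamma^P$. Iteration gives $\Psi=\Psi^P$, and hence $\mu^P=\mu$ and $\gamma^P=\gamma$.
\end{proof}

For smooth $\Phi$, let $\phi_q(x)=\Phi(P_{q,x})$, and let $\bar\phi_{qb}$ be its $G_q$-average over $I_b$. The oscillation of $\phi_q$ on $I_b$ is $O(k^{-\alpha})$. Define the bounded function
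\[
\dot\Phi(q,x,R)=\Phi'(P_{q,x})[\Delta_R-P_{q,x}],
\]
which has mean zero under $P_{q,x}$.

\begin{lemma}
Let $\Phi$ be smooth.

(i) On an event of overwhelming probability that does not depend on $\Phi$,
\[
\Phi(\widehat P_{qb})-\bar\phi_{qb}=M_{qb}+O(k/n+k^{-\alpha}).
\]
Given the ages, $M_{qb}$ is a sum of $n_{qb}$ martingale differences, each $O(1/n_{qb})$. In particular the left side is $O^*(\eps)$.

(ii) With the sum taken over stratum $(q,b)$,
\[
\Phi(\widehat P_{qb})-\bar\phi_{qb}=\frac1{n_{qb}}\sum_i\dot\Phi(q,X_i,R_i)+O^*(\eps^2).
\]
\end{lemma}

\begin{proof}
Condition on ages for which $\ell=n_{qb}\asymp n/k$. Number the records in the stratum as $R_1,\dots,R_\ell$, with laws $P_1,\dots,P_\ell$. Put
\[
m_i=\frac1\ell\Big(\sum_{j\le i}\Delta_{R_j}+\sum_{j>i}P_j\Big),
\]
so that $m_\ell=\widehat P_{qb}$. Let $\cE_i$ be the event that $m_0,\dots,m_i\in\cM$. By Hoeffding's inequality, $\cE_\ell$ holds w.o.p. Since $\|m_j-m_{j-1}\|\le2/\ell$, Taylor's theorem gives, on $\cE_i$,
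\begin{equation}\label{tele}
\Phi(m_i)-\Phi(m_0)=\frac1\ell\sum_{j\le i}I(\cE_{j-1})\Phi'(m_{j-1})[\Delta_{R_j}-P_j]+O(1/\ell).
\end{equation}
The summands are bounded martingale differences. Also $\Phi(m_0)-\bar\phi_{qb}=O(k^{-\alpha})$. This proves (i), the last assertion following from Azuma's inequality.

Formula (\ref{tele}) uses only two derivatives. It therefore applies to $P\mapsto\Phi'(P)[\Delta_R-P_j]$ for each fixed $R$. As $R_j$ is independent of the earlier records, the martingale differences
\[
I(\cE_{j-1})\{\Phi'(m_{j-1})-\Phi'(m_0)\}[\Delta_{R_j}-P_j]
\]
have $L_p$ norm $O(\ell^{-1/2})$ for every $p$. By Burkholder's inequality their average has $L_p$ norm $O(1/\ell)$. So we may replace $\Phi'(m_{j-1})$ by $\Phi'(m_0)$ in (\ref{tele}) with error $O^*(k/n)$. Replacing $\Phi'(m_0)$ in turn by $\Phi'(P_j)$ adds an average of independent mean-zero terms of size $O(k^{-\alpha})$. This is $O^*(k^{-\alpha}\ell^{-1/2})=O^*(\eps^2)$.

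It remains to compare $\Phi(m_0)$ with $\bar\phi_{qb}$. Expand each $\Phi(P_j)$ about $m_0$ and average. The linear terms cancel, leaving $\ell^{-1}\sum_j\Phi(P_j)-\Phi(m_0)=O(k^{-2\alpha})$. Finally remove the conditioning and write
\[
\frac1\ell\sum_j\Phi(P_j)-\bar\phi_{qb}=\frac1\ell\sum_{i:Q_i=q}I(X_i\in I_b)\{\phi_q(X_i)-\bar\phi_{qb}\}.
\]
Each matched set contributes an independent mean-zero term of size $O(k^{-\alpha})$ and variance $O(k^{-1-2\alpha})$. By Bernstein's inequality the right side is $O^*(k^{-\alpha}(k/n)^{1/2})=O^*(\eps^2)$.
\end{proof}

Let $U_l(\Phi)$ denote $\widehat U_l(\Phi)$ with $p$ in place of $\widehat p$. In the next lemma, either $\chi_l=\chi=1$, or $\chi_l$ is as in (c) and $\chi=\psi-G_0\psi$.

\begin{lemma}
Let $\Phi$ be smooth, and suppose that $U=S(t)\phi_0(t)+\int_0^t\phi_1\,dF$ does not depend on $t$. Then
\begin{align}
\sum_l\widehat w_{0l}\chi_l\{U_l(\Phi)-U\}&=\sum_{q,b}\omega_{qb}\{\Phi(\widehat P_{qb})-\bar\phi_{qb}\}+O(k^{-2\alpha})\label{w1}\\
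&=\Pn L(\chi,\Phi)+O^*(\eps^2).\label{w2}
\end{align}
The weights $\omega_{qb}$ depend only on the ages and are $O(1/k)$ w.o.p. The function $L(\chi,\Phi)$ equals $\pi_q^{-1}\omega_q^\chi(x)\dot\Phi$, where $\omega_0^\chi=\chi S$ and $\omega_1^\chi(x)=r(x)\int_x^{\tau_0}\chi\,dG_0$.
\end{lemma}

\begin{proof}
We have
\[
\int_{I_b}\phi_1\,dF-p_b\bar\phi_{1b}=\int_{I_b}(\phi_1-\bar\phi_{1b})\{r-r(x_{b-1})\}\,dG_1=O(k^{-1-2\alpha}).
\]
For $t\in I_l$ put $u(t)=F([x_{l-1},t])$. Since $1+\alpha\ge2\alpha$,
\[
U=\sum_{b>l}p_b\,\phi_0(t)+\{p_l-u(t)\}\bar\phi_{0l}+u(t)\bar\phi_{1l}+\sum_{b<l}p_b\bar\phi_{1b}+O(k^{-2\alpha}).
\]
Average this over $I_l$ under $G_0$. The density $dF/dG_0=r/r_0$ is constant on $I_l$ up to $O(k^{-\alpha})$, so the average of $u(t)$ is $p_l/2+O(k^{-1-\alpha})$. Hence, for every $l$,
\[
U=\sum_bp_b\{e_{lb}\bar\phi_{0l}+(1-e_{lb})\bar\phi_{1b}\}+O(k^{-2\alpha}).
\]
This gives (\ref{w1}) with
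\[
\omega_{0l}=\widehat w_{0l}\chi_l\sum_bp_be_{lb},\qquad \omega_{1b}=p_b\sum_l\widehat w_{0l}\chi_l(1-e_{lb}).
\]
Now apply Lemma 2(ii). By (\ref{counts}), $\omega_{qb}/\widehat w_{qb}=\omega_q^\chi(x)+O^*(\eps)$ uniformly on $I_b$, except possibly in the cell where $\psi$ jumps, in which the error is bounded. By Hoeffding's inequality given the ages, replacing these ratios by $\omega_q^\chi(X_i)$ costs $O^*(n^{-1/2}\eps+(nk)^{-1/2})=O^*(\eps^2)$. This proves (\ref{w2}).
\end{proof}

\subsection*{B. \it Analysis of $\widehat S$: proof of Theorem 1}

Let $\bar F_{qb}$ be the $G_q$-average of $F_q(\cdot|x)$ over $I_b$. Define $\bar K_b$ in the same way as $\widehat K_b$, with $w_{0l}$ and $\bar F_{qb}$ in place of their estimates. Regard $\bar K$ and $\widehat K$ as kernels that are constant on each cell. Then $\widehat F\widehat K=\widehat F$ and $\widehat F(I_b)=\widehat p_b$. We also have $\sup_x\|K(\cdot|x)-\bar K(\cdot|x)\|=O(k^{-\alpha})$. By Lemma 2(i) and (\ref{counts}), for nonrandom $|h|\le1$,
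\begin{equation}\label{rows}
\max_b|(\widehat K_b-\bar K_b)h|=O^*(\eps).
\end{equation}
For $\Phi(P)=F^Ph$, identity (\ref{id}) shows that Lemma 3 applies with $U=Fh$. With $\chi=1$, the left side of (\ref{w1}) is $(F\widehat K-F)h$.

\emph{Step 1: the stationary vector.} By (\ref{rows}), $\widehat K_b\{\tau\}\ge c_0/2$ for all $b$ w.o.p. The transition matrix then contracts vectors with zero sum by the factor $1-c_0/2$ in the $\ell_1$ norm. Since $\widehat p-p=(\widehat p-p)\widehat K+(p\widehat K-p)$, we get
\[
\sum_b|\widehat p_b-p_b|\le\frac2{c_0}\max_h\,(F\widehat K-F)h,
\]
where $h$ ranges over the $2^{k+1}$ functions equal to $\pm1$ on each cell. By (\ref{w1}) and Lemma 2(i), each term of this maximum is a sum of $n$ martingale differences of size $O(1/n)$, plus a remainder that is uniformly $O(k/n+k^{-\alpha})$. Azuma's inequality and a union bound show that all these sums are $O((k/n)^{1/2})$, except with probability $O(e^{-k})$. Thus
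\begin{equation}\label{l1}
\sum_b|\widehat p_b-p_b|=O^*(\eps).
\end{equation}

\emph{Step 2: linearization.} Fix $|h|\le1$ and put $\bar\eta=\sum_{m\ge0}(\bar K-c_0\Delta_\tau)^mh$. Then $|\bar\eta|\le1/c_0$, and $\bar\eta-\bar K\bar\eta$ differs from $h$ by a constant. Moreover
\[
\eta_h-\bar\eta=(I-K^\circ)^{-1}(K-\bar K)\bar\eta=O(k^{-\alpha}).
\]
Using $\widehat F=\widehat F\widehat K$, we obtain the exact identity
\[
(\widehat F-F)h=(F\widehat K-F)\bar\eta+\sum_b(\widehat p_b-p_b)(\widehat K_b-\bar K_b)\bar\eta .
\]
The last sum is $O^*(\eps^2)$ by (\ref{rows}) and (\ref{l1}). Apply (\ref{w2}) to the first term. We may replace $\bar\eta$ by $\eta_h$ in the linear part, at a cost of $O^*(n^{-1/2}k^{-\alpha})$.

The derivative of $\Lambda^P$ at $P_{q,x}$ in the direction $\Delta_R-P_{q,x}$ is $(dN-Y\lambda_q\,dv)/y_q$. The derivative of $F^P\eta_h$ with respect to the hazard at $v$ is the expression in braces in (\ref{D}). So the linear part is $\Pn D_h$, and
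\begin{equation}\label{lin}
(\widehat F-F)h=\Pn D_h+O^*(\eps^2).
\end{equation}

\emph{Step 3: uniformity in $t$.} Multiplying out (\ref{D}) expresses $D_h$ as $D_h^+-D_h^-$, where $h\mapsto D_h^\pm$ are bounded positive linear maps. Put $H_t=D_t^++D_t^-$ and $\bar H(t)=E\,\Pn H_t$. Then $H_t$ is bounded and nonincreasing in $t$, and
\begin{equation}\label{brk}
|D_t-D_{t'}|\le H_t-H_{t'},\qquad \|D_t-D_{t'}\|_2^2=O(\bar H(t)-\bar H(t'))\qquad(t<t').
\end{equation}
The function $\bar H$ is continuous, because $F_q(\cdot|x)$, $K(\cdot|x)$ and $P_{q,x}N$ have no atoms in $[0,\tau)$.

Choose $0=t_0<\dots<t_n=\tau$ so that $\bar H+S$ falls by $O(1/n)$ between consecutive points. Bernstein's inequality gives
\begin{equation}\label{osc}
\max_j\Pn(H_{t_j}-H_{t_{j+1}})=O^*(1/n).
\end{equation}
Expansion (\ref{lin}) holds simultaneously at the grid points. The monotonicity of $\widehat S$ and $S$, with (\ref{brk}) and (\ref{osc}), extends it to all $t$.

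By (\ref{brk}), the sums of $D_t$ over a matched set form a bounded class with $L_2$ bracketing numbers $O(\epsilon^{-2})$. A class with finite bracketing entropy integral is Donsker \citep[Section 2.5.2]{VW}. Different families in a set contribute uncorrelated terms, because they are independent with mean zero given the ages. This gives the stated limit and covariance.

\emph{Step 4: half-samples.} Let $\xi_i=1$ if set $i$ is retained and $\xi_i=-1$ otherwise. Given these signs, the half-sample is an ordinary sample, and it has $n/2+O^*(n^{1/2})$ families. Apply the expansion to it and subtract the expansion for the whole sample. Writing $g^{[i]}$ for the sum of $g$ over set $i$, we get, uniformly in $t$,
\begin{equation}\label{half}
n^{1/2}\{\widehat S^{(1)}(t)-\widehat S(t)\}=n^{-1/2}\sum_{i=1}^{n_1}\xi_iD_t^{[i]}+O^*(n^{1/2}\eps^2).
\end{equation}
For a bounded Donsker class of mean-zero functions, the process with independent random signs converges conditionally, in probability, to the limit of the empirical process \citep[Theorem 2.9.6]{VW}. This completes the proof. \qed

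\subsection*{C. \it Analysis of the statistics $\widehat Z_j$}

From here through Part D, Assumptions 1--6 are in force. Let $\cH$ be the Hilbert space of functions $s$ with $\|s\|_2<\infty$ and $P_{q,x}s=0$.

\begin{lemma}
There are uniformly bounded $z_j\in\cH$ such that $\widehat Z_j=\Pn z_j+O^*(\eps^2)$, uniformly in $j$.
\end{lemma}

\begin{proof}
In (a) and (b) we have $\phi_q=0$ by Lemma 1. Lemma 2(ii) gives the assertion with $z=\pi_q^{-1}I(Q=q)\psi(X)\dot\Phi$. The cell in which $\psi$ jumps adds only $O^*((nk)^{-1/2})$.

In (c), Lemma 3 applies by (\ref{idJ}), and $\sum_l\widehat w_{0l}\chi_l=0$. Hence
\begin{gather*}
\widehat Z_j=\Pn L(\chi,\Phi)+\sum_b(\widehat p_b-p_b)\widehat h_b+O^*(\eps^2),\\
\widehat h_b=\sum_l\widehat w_{0l}\chi_l\{e_{lb}\Phi(\widehat P_{0l})+(1-e_{lb})\Phi(\widehat P_{1b})\}.
\end{gather*}
Define
\[
h(x)=\int\chi(t)\{I(t<x)\phi_0(t)+I(t\ge x)\phi_1(x)\}\,G_0(dt),
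\]
and let $h_n$ equal $h(x_{b-1})$ on $I_b$. Then $h_n-h=O(k^{-\alpha})$ and $\widehat h_b=h(x_{b-1})+O^*(\eps)$. By (\ref{l1}) and (\ref{lin}),
\[
\sum_b(\widehat p_b-p_b)\widehat h_b=(\widehat F-F)h_n+O^*(\eps^2)=\Pn D_h+O^*(\eps^2).
\]
So $z=L(\chi,\Phi)+D_h$.
\end{proof}

The next lemma says that the list (a)--(c) omits no restriction of the model.

\begin{lemma}
The space $\cT$ is the orthogonal complement of $\{z_1,z_2,\dots\}$ in $\cH$. Along a submodel with score $s$, the derivative of $S(t)$ is $\langle D_t,s\rangle$.
\end{lemma}

\begin{proof}
Fix $s\in\cH$. Let $\dot F_q(\cdot|x)$, $\dot\mu_q(\cdot|x)$ and $\dot\gamma_q(\cdot|x)$ be the derivatives of $F^P$, $\mu^P$ and $\gamma^P$ at $P_{q,x}$ in the direction $sP_{q,x}$. The first two have mass zero. Define $\dot K$ by (\ref{K}) with $\dot F_q$ in place of $F_q$, and put $\dot F=F\dot K(I-K^\circ)^{-1}$. This is the unique measure of mass zero satisfying
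\begin{equation}\label{dotF}
\dot F=F\dot K+\dot FK .
\end{equation}
By the construction of $D_h$, we have $\langle D_h,s\rangle=F\dot K\eta_h=\dot Fh$. Put $\dot S(t)=\dot F((t,\tau])$ and
\[
\dot U(t)=S(t)\dot\mu_0(\cdot|t)+\dot S(t)\mu_0(\cdot|t)+\int_{[0,t]}\{\dot\mu_1(\cdot|x)F(dx)+\mu_1(\cdot|x)\dot F(dx)\}.
\]
For $z$ of kind (a) or (b), $\langle z,s\rangle=\int\psi(x)\Phi'(P_{q,x})[sP_{q,x}]\,G_q(dx)$. For $z$ of kind (c), $\langle z,s\rangle=\int\chi(t)\dot U(t)(A')\,G_0(dt)$. The countably many test sets determine measures. So $s$ is orthogonal to all the $z_j$ if and only if the following hold for both $q$ and almost all ages:
\begin{itemize}
\item[(a$'$)] $sP_{q,x}$ is the image under $o$ of $\dot\mu_q\otimes\gamma_q+\mu_q\otimes\dot\gamma_q$;
\item[(b$'$)] every coordinate marginal of $\dot\mu_q$ equals $\dot F_q$;
\item[(c$'$)] $\dot U(t)$ equals a measure $\dot\mu$ that does not depend on $t$.
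\end{itemize}
Suppose that $s$ is the score of a submodel. Differentiating $F_\theta=F_\theta K_\theta$ shows that $\dot F$ is the derivative of $F_\theta$. Differentiating the other model identities gives (a$'$)--(c$'$). This proves the second assertion and one inclusion.

Conversely, suppose that (a$'$)--(c$'$) hold. We construct a perturbation of $\Pi$ that produces $s$. Logarithmic differentiation of the formulas for $\mu^P$ and $\gamma^P$ shows that $d\dot\mu_q/d\mu_q$ and $d\dot\gamma_q/d\gamma_q$ are bounded in modulus by $|s|+O(P_{q,x}|s|)$. Here $s$ is evaluated at the corresponding record with $\boldsymbol\delta=\mathbf1$, or in $\mathcal C$, respectively. By (\ref{obs}) and Assumption 5, both densities are square integrable, jointly with $x\sim G_q$. Also $\dot\gamma_q$ has mass zero, by (a$'$).

Under Assumptions 1 and 6, the measures $G_0$, $G_1$ and $F$ are within constant multiples of each other on $[0,\tau_0)$, and so are $\mu_q(\cdot|x)$ and $F^{\otimes J}$. In particular $K(\cdot|x)\le CF$. It follows from (b$'$) and (\ref{dotF}) that $\dot F$ has a density in $L_2(F)$. Consequently $\dot\mu=\int\dot U\,dG_0$ has a density in $L_2(F^{\otimes J})$. By (b$'$), each marginal of $\dot\mu$ is $F\dot K+\dot FK=\dot F$.

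On $[0,\tau_0)\times[0,\tau]^J$ define
\[
\dot\Pi(dx,d\bt)=\dot\mu_1(d\bt|x)F(dx)+\mu_1(d\bt|x)\dot F(dx).
\]
Put $\nu=\dot\mu-\dot\Pi([0,\tau_0)\times\cdot)$. This measure has equal marginals and total mass $\dot F(I_{k+1})$. With $F^+=F(\cdot\,|I_{k+1})$, define on $I_{k+1}\times[0,\tau]^J$
\[
\dot\Pi=F^+\otimes\nu+\{\dot F|_{I_{k+1}}-\dot F(I_{k+1})F^+\}\otimes F^{\otimes J}.
\]
Then $\dot\Pi$ has mass zero, all its $J+1$ one-dimensional marginals equal $\dot F$, and its $(T_P,T_j)$ marginal does not depend on $j$. Its density lies in the subspace $\cL$ of $L_2(F^{\otimes(J+1)})$ defined by mass zero and these equalities among the marginals. The perturbation of $\mu_1$ induced by $\dot\Pi$ is $\dot\mu_1$. By (c$'$),
\[
\dot\Pi((t,\tau]\times\cdot)=S(t)\dot\mu_0(\cdot|t)+\dot S(t)\mu_0(\cdot|t)
\]
for almost all $t<\tau_0$, so the induced perturbation of $\mu_0$ is $\dot\mu_0$. By (a$'$), $s$ is therefore the score associated with $(\dot\Pi,\dot\gamma_0,\dot\gamma_1)$.

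This score depends continuously in $L_2$ on the densities of the perturbations, since it is formed by conditional expectations, $r\ge c$ and $S(\tau_0)>0$. It remains to approximate the densities by bounded ones. For $\dot\gamma_q$, truncate and recenter. For $\dot\Pi$, use the Hoeffding decomposition $g=\sum_{A\subset\{0,\dots,J\}}g_A$ under $F^{\otimes(J+1)}$, with 0 denoting the proband. The space $\cL$ consists of those $g$ for which $g_\emptyset=0$, the $g_{\{j\}}$ are all the same function, and the $g_{\{0,j\}}$ are all the same function. The projection onto $\cL$ deletes $g_\emptyset$ and averages within these two groups, so it preserves boundedness. Projecting truncations gives the required approximations. A bounded $g\in\cL$ defines the submodel $\Pi+\theta gF^{\otimes(J+1)}$, because the model restrictions are linear and the density of $\Pi$ is at least $c$. Hence $s\in\cT$.
\end{proof}

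\subsection*{D. \it Analysis of $\widetilde S$: proof of Theorem 2}

By Lemma 5, the efficient influence function is $D_t^*=D_t-AD_t$, where $A$ is the projection on the closed span of the $z_j$. Put $z=(z_1,\dots,z_d)^\top$, and define
\[
\Sigma=\langle z,z^\top\rangle,\qquad \sigma(t)=\langle z,D_t\rangle,\qquad \beta(t)=(\Sigma+d^{-1}I)^{-1}\sigma(t).
\]

By Lemma 4, expansion (\ref{half}) also holds for each $\widehat Z_j$. Given the data, the leading terms in (\ref{half}) are independent across half-samples and sub-Gaussian with bounded constants. The average of a product of two of them is thus within $O^*(B^{-1/2})$ of its conditional mean. That mean is within $O^*(n^{-1/2})$ of the corresponding inner product. Apply this on the grid of Part B, and use (\ref{brk}) and (\ref{osc}) between grid points. For some $\kappa>0$, the entries of $\widehat\Sigma-\Sigma$ and of $\widehat\sigma(t)-\sigma(t)$ are then $O^*(n^{-\kappa})$, uniformly in $t$. The dimension and the norms of the two inverse matrices are $O(\log n)$. Hence $\sup_t|\widehat\beta(t)-\beta(t)|=O^*(n^{-\kappa})$, and uniformly in $t$,
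\begin{equation}\label{eff}
\widetilde S(t)-S(t)=\Pn(D_t-A_nD_t)+o_p(n^{-1/2}).
\end{equation}
Here $A_ng=\beta^\top z$, with $\beta$ minimizing $\|g-\beta^\top z\|_2^2+|\beta|^2/d$.

The map $A_n$ is a linear contraction. Comparison with any fixed finite combination of the $z_j$ shows that $A_ng\to Ag$ in $\cH$. Thus the finite-dimensional distributions in (\ref{eff}) converge to those of $\mathbb G^*$.

For tightness, comparison with $\beta=0$ gives $|\beta|\le d^{1/2}\|g\|_2$, and so $\sup|A_ng|=O(d\|g\|_2)$. Take $g=D_t-D_{t'}$ and use the independence of the matched sets and (\ref{brk}). We obtain
\[
E\,|n^{1/2}\Pn A_ng|^4=O\big((1+d^2/n)\|g\|_2^4\big)=O\big(|\bar H(t)-\bar H(t')|^2\big).
\]
The processes $n^{1/2}\Pn A_nD_t$ have continuous paths and are bounded in probability at $t=0$. A fourth-moment bound of this form, with $\bar H$ continuous and monotone, implies their tightness \citep[Theorem 12.3]{Bil}. The process $n^{1/2}\Pn D_t$ is tight by Theorem 1. This proves weak convergence. The same covariance estimates show that (\ref{resid}) equals $\|D_t-A_nD_t\|_2^2+o_p(1)$, which tends to $\|D_t^*\|_2^2$.

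The submodels have bounded scores and are locally asymptotically normal with information $\|s\|_2^2$. Along each, $S_\theta(t)$ is linear in $\theta$ with derivative $\langle D_t^*,s\rangle$. Le Cam's third lemma and (\ref{eff}) therefore give regularity. For a differentiable parameter in a locally asymptotically normal family with a linear tangent set, the tight limit of a regular estimator is the Gaussian process of the efficient influence functions plus an independent term \citep[Theorem 3.11.2]{VW}. This is the asserted lower bound.

Finally, each fiber of $o$ is the product of a set of values of $\bT$ and a set of values of $\bC$. So $\bT$ and $\bC$ remain independent given the record, and scores for $\Pi$ are orthogonal to scores for $\gamma_q$. The function $D_t^*$ is orthogonal to the latter, because $S$ does not depend on $\gamma_q$. It therefore lies in the closure of the former, and knowing the censoring laws does not change the bound. \qed

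\subsection*{E. \it Proof of Theorem 3}

Take $J=1$, no censoring before $\tau$, and independent uniform ages. Work with untruncated times, and let $F$ be the standard exponential law. Choose smooth functions $g_1$ and $g_2$ that are bounded by $1/2$ and have $F$-mean zero. Let $g_1$ be nonincreasing, constant near $t_0$ and not constant on $(\tau_0,\infty)$, and let $g_2$ not vanish identically on $[0,\tau]$. Put $F_1(du|x)=\{1+g_1(x)g_2(u)\}F(du)$. Both marginals are then $F$, and
\[
F_0(du|t)=\{1+\bar g(t)g_2(u)\}F(du),\qquad \bar g(t)=\frac1{S(t)}\int_t^\infty g_1\,dF<g_1(t)\quad(t\le\tau_0).
\]

Let $\varphi$ be smooth and supported in $[-1,1]$, with $\varphi(0)=1$, and put $h=n^{-1/(2m+1)}$. For the alternative, keep $F_1$ and give the proband the survival function
\[
S_n(t)=S(t)+h^m\varphi((t-t_0)/h),
\]
which is decreasing for large $n$. Since $g_1$ is constant where $S_n\neq S$, the marginal of the relative is still $F$, and $\bar g$ becomes
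\[
\bar g_n(t)=\frac1{S_n(t)}\Big[\int_t^\infty g_1\,dF+g_1(t_0)\{S_n(t)-S(t)\}\Big].
\]
The required smoothness and dependence follow from these formulas. If $t_0>\tau$, the two marginals agree on $[0,\tau]$ for large $n$. A monotone transformation of the relative's unobserved times beyond $\tau$ then makes them agree everywhere.

The law of the case data is unchanged. The difference $\bar g_n-\bar g$ is $O(h^m)$ and vanishes outside $[t_0-h,t_0+h]$. The Kullback--Leibler divergence between the two laws of the whole sample is thus $O(nh^{2m+1})=O(1)$, so no test separates them with both error probabilities tending to zero. Since $S_n(t_0)-S(t_0)=h^m$, an estimator with error $o_p(h^m)$ under both would give such a test. \qed

\end{document}
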